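# Quantum droplets and the density jump of a two-component Bose gas in an optical lattice beyond the Gutzwiller approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the repulsive two-component Bose-Hubbard model on the square lattice supports macroscopic self-bound droplets inside its Mott insulator. We make no mean-field approximation and do not truncate the occupations. When $U-U_{12}$ is small compared with the hopping and $U$ is large, the ground state at the upper edge of each even Mott lobe jumps directly from the insulator to a liquid. We obtain the position and size of the jump to leading order. Extra bosons whose energy exceeds the bulk value by at most a surface term stay in a bounded number of droplets at all times, without a trap.

---

A quantum droplet is a liquid that holds itself together at zero pressure. In Bose mixtures it usually results from an attraction between the components [1,2], and the same is true of the lattice droplets of Ref. [3]. Machida, Danshita, Yamamoto and Kasamatsu [4] proposed a droplet with purely repulsive interactions, in which a superfluid is bound inside the Mott insulator (MI) with two bosons per site. Their evidence consists of Gutzwiller simulations over finite times and a qualitative cubic-quintic field theory.

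This proposal needs a first-order transition out of the MI. Such a transition has been found in a classical analog [5], in mean-field theory [6], and by quantum Monte Carlo on finite lattices [7]. Fluctuations around the Gutzwiller state are studied in Ref. [8]. Rigorous work on the Bose-Hubbard (BH) model has established the Mott phase [9] and the mean-field energy at large coordination number [10]. Phase separation has been proved for the Falicov-Kimball model [11], where one species is static and the other is a free Fermi gas. We know of no proof of the transition or of the droplet in the present model.

In this work we prove both, in two dimensions, for an open set of couplings. We consider

$$
H=-J\sum_{\alpha,\langle xy\rangle}(a^\dagger_{\alpha x}a_{\alpha y}+{\rm h.c.})+\sum_x\Big[\frac U2\sum_\alpha n_{\alpha x}(n_{\alpha x}-1)+U_{12}n_{1x}n_{2x}-\mu n_x\Big] \tag{1}
$$

on a square torus $\Lambda$, with $\alpha=1,2$ and $n_x=n_{1x}+n_{2x}$. We dope the MI with $g\ge1$ bosons of each component per site; Ref. [4] has $g=1$. The doping is $\mathcal N=\sum_x(n_x-2g)$. Put

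$$
D=U-U_{12},\qquad t=(2g+1)J,\qquad \Delta=\frac{gD}2,\qquad \gamma=\frac1{8\pi}\ln\frac t\Delta,
$$

$$
\mu=2gU-(g+\tfrac14)D-4t+\nu,\qquad \rho_*=\sqrt{\frac{\Delta\gamma}{t}},\qquad \nu_*=\frac{2\Delta}{\rho_*}. \tag{2}
$$

**Theorem 1 (density jump).** *Let $\tau>0$. For every sufficiently small $D/J>0$ there are $U_0$ and $L$ with the following property. If $U>U_0$ and the side of $\Lambda$ is a large multiple of $L$, there is a $\nu_\Lambda$ with $|\nu_\Lambda/\nu_*-1|\le\tau$ such that:*

1. *For $0\le\nu<\nu_\Lambda$ the ground state is a unique MI with $\mathcal N=0$. It and its energy $E_M$ (with $\mu$ multiplying $\mathcal N$) do not depend on $\nu$.*
2. *At $\nu=\nu_\Lambda$ the MI is degenerate with a ground state having $\mathcal N>0$. Every such ground state has $|\mathcal N/(\rho_*|\Lambda|)-1|\le\tau$.*
3. *For $\nu>\nu_\Lambda$ every ground state has $\mathcal N\ge(1-\tau)\rho_*|\Lambda|$.*

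The bounds are uniform in $\Lambda$, so the discontinuity survives the thermodynamic limit. For $g=1$ the jump is asymptotically $[D\ln(J/D)/(48\pi J)]^{1/2}$.

To describe a droplet we must separate the added bosons from the virtual pairs of the MI. The MI is $\mathcal U\Omega$, where $\Omega=\prod_x|g,g\rangle$ and $\mathcal U$ is an exponentially local unitary constructed below. Its action on local observables tends to the identity as $U\to\infty$. Let $\eta_x$ project on $n_x=2g+1$. The commuting projectors $\mathcal U\eta_x\mathcal U^\dagger$ define the positions of the *carriers*.

**Theorem 2 (droplets).** *Take the parameters of Theorem 1 and $\nu=\nu_\Lambda$. For all $a,\epsilon>0$ there is a $\Gamma$, independent of $n$, $\Lambda$ and time, such that the following holds for large $n$ and $|\Lambda|\ge n^3$. Suppose a state has $\mathcal N=n$ and*

$$
\langle H\rangle\le E_M+a\sqrt n. \tag{3}
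$$

*Then at every time of its Schrödinger evolution:*

1. *With probability at least $1-\epsilon$, all but $\epsilon n$ carriers lie in at most $\Gamma$ squares of side at most $\Gamma\sqrt n$.*
2. *The mean number of carriers is within $\tau n$ of $n$. On average, at most $\tau n$ of them lie in $L\times L$ grid boxes whose carrier density differs from $\rho_*$ by more than $\tau\rho_*$.*

*For a suitable fixed $a$, such states exist with arbitrarily large $n$ on all sufficiently large tori of Theorem 1.*

The first statement is self-binding. The second is the flat top of the droplet.

The mechanism is double exchange, which is known to favor phase separation in doped magnets [12]. A carrier gains its full kinetic energy $4t$ only if the pseudospins around it are aligned. Alignment costs $\Delta$ per site relative to $\Omega$. In the aligned region the carriers form a dilute hard-core gas with energy density $t\rho^2/\gamma$ [13]. The energy per carrier, $\Delta/\rho+t\rho/\gamma$, has its minimum $\nu_*$ at $\rho_*$. A uniform aligned Gutzwiller state has $4t\rho^2$ in place of $t\rho^2/\gamma$ and misses the logarithm.

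This balance does not prove a jump. It is only asymptotic, and it leaves open a gas of very large clusters whose density vanishes continuously. We exclude this by a Peierls argument. We locate a Mott domain by weak measurements, cut it out, and paste in liquid from another state. Because the hopping amplitudes have one sign, the seam costs much less than the interface it replaces. The exact bulk energy of the liquid is never needed.

We borrow coarse-grained phase labels from classical liquid-vapor theory [14], the dressing scheme from Ref. [15], the convexity of the kinetic energy from Ref. [16], and path comparison from Ref. [17]. All estimates are derived in the Supplemental Material.

In summary, the first-order transition and the self-bound droplet of the repulsive mixture are properties of the full quantum model, and Eq. (2) gives their leading asymptotics. We have not computed the thresholds on $D/J$ and $U$, so we do not claim to reach the value $U_{12}/U=0.9$ simulated in Ref. [4]. We also do not prove long-range phase order in the liquid, or treat hole doping.

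---

# Supplemental Material

## A. The Hamiltonian and the length scales

Put $k_x=n_x-2g$, $m_x=(n_{1x}-n_{2x})/2$ and $\bar U=U-D/2$. A site is *low* if $k_x\in\{0,1\}$ and *high* otherwise. Let $q_x$ project on high.

Let $T_{xy}$ be the hopping with both sites low before and after the hop, and let $V_{xy}$ be the rest. Set $K_{xy}=t(\eta_x+\eta_y)+T_{xy}\ge0$. Let $K_x$ and $V_x$ be the sums over the two bonds going right and up from $x$. Dropping the energy of $\Omega$ at $J=0$, we have $H=\sum_xH_x$ with

$$
H_x=K_x+V_x+Dm_x^2-\nu\eta_x+\big[\tfrac12\bar Uk_x(k_x-1)+(4t-\nu)k_x\big]q_x .
$$

Define also

$$
R_x=Dm_x^2+Uk_x^2q_x,\qquad G_x=K_x+Dm_x^2-\nu\eta_x+\tfrac18Uk_x^2q_x .
$$

We write $H(A),K(A),R(A),G(A)$ for sums over $x\in A$, and $N(A)=\sum_{x\in A}\eta_x$. An omitted argument means $A=\Lambda$. A circle, as in $K^\circ(A)$, keeps only the bonds inside $A$. Note that $|N-\mathcal N|\le R/U$.

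A site with $n_x$ bosons is a symmetric state of $n_x$ two-valued *colors*. On a low site we call the first $2g$ slots the *core*, and the last slot of a carrier the *extra*. On symmetric states, $T_{xy}$ is $-t$ times the operator that moves the extra across the bond. Hence, for $n$ carriers in a rectangle $B$,

$$
\langle K^\circ(B)\rangle=t\sum_{i=1}^n\|\nabla_i\psi\|^2 . \tag{S1}
$$

Here $\psi(x_1,\dots,x_n)$ takes values in the space of all other variables. It vanishes when two coordinates coincide or one lies on a high site. The norm uses the uniform probability measure on $B^n$.

The healing length is $\xi=(t/\nu_*)^{1/2}$. It satisfies

$$
\nu_*\rho_*=2\Delta,\qquad t\rho_*=2\Delta\xi^2,\qquad \rho_*\xi^2=\gamma/2,\qquad \ln\xi\sim2\pi\gamma .
$$

All lengths below are powers of two. Squares of side $r$ belong to the grid $r\mathbb Z^2$ unless we say otherwise. We write $s_B=N(B)/(\rho_*|B|)$.

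Parameters are chosen in the following order.

1. We fix the tolerance $\tau$ and the ratios of various lengths to $\xi$. Constants $c,C$ depend only on $g$, while $c',C'$ may depend on these choices.
2. We take $D/J$ small. The symbol $\delta$ denotes quantities that vanish in this limit.
3. We take $U$ large. The symbol $\varepsilon$ denotes quantities that vanish in this limit.

All estimates are uniform in $\Lambda$.

## B. The dressed Mott insulator

Let $\mathcal R(A)=\sum_xe^{-{\rm dist}(x,A)}(R_x+\nu_*\eta_x)$.

**Lemma 1.** *For large $U$ there is a translation-invariant unitary $\mathcal U$, commuting with $\mathcal N$ and independent of $\nu$, such that $\mathcal U\Omega$ is an eigenvector of $H$ with eigenvalue $E_M=e_M|\Lambda|$, where $|e_M|\le\varepsilon$. For $|\nu|\le t$:*

(i) *$\mathcal U^\dagger H(A)\mathcal U\ge e_M|A|+G(A)-\varepsilon\mathcal R(A)-\varepsilon|\partial A|$ for every $A$.*

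(ii) *If $O$ is a fixed number-conserving local observable on $A$, growing at most linearly with the occupations, then $\pm(\mathcal U^\dagger O\mathcal U-O)\le\varepsilon[1+\mathcal R(A)]$.*

(iii) *A measurement whose operators are functions of $\eta_x$, $x\in A$, changes the mean of $\mathcal U^\dagger H\mathcal U-K$ by at most $\varepsilon\langle\mathcal R(A)\rangle$.*

*Proof.* In this proof $C$ may depend on $J$ and $D$. We use the occupation basis.

Let $F_X$ act on a connected set $X$ and conserve its particle number $n_X$. Let $|F_X|$ be its largest absolute column sum. Define $\|F_X\|$ in the same way after dividing each column by $1+n_X$. For families put $\|F\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa|X|}\|F_X\|$, and define $|F|_\kappa$ likewise. Summing over overlapping sets gives

$$
\|[F,S]\|_{\kappa-\sigma}\le C\sigma^{-1}\|F\|_\kappa|S|_\kappa . \tag{S2}
$$

Thus the commutator series for conjugation by $e^S$ converges if $|S|_\kappa$ is small compared with $\sigma$.

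*First conjugation.* Put $h^U_x=\bar Uk_x(k_x-1)/2$. Split $V_{xy}=V'_{xy}+V''_{xy}$, where $V'$ connects low pairs with pairs containing a high site, and $V''$ acts among the latter.

The operator $V'_{xy}$ has finite rank. The energy $h_x^U+h_y^U$ vanishes on low pairs and is at least $\bar U$ on the others. So there is an antisymmetric $S^{(0)}_{xy}$ with $|S^{(0)}_{xy}|\le C/U$ and $[h^U_x+h^U_y,S^{(0)}_{xy}]=-V'_{xy}$.

Conjugation by $\exp\sum S^{(0)}_{xy}$ removes $V'$ and creates a family with $\|F\|_3\le C/U$. The first commutators with the quadratic on-site terms have finite rank, so (S2) applies to all later ones.

*Iteration.* Since $\mathcal N$ is conserved, we may choose the chemical potential so that the on-site term is $h_x=h_x^U+\lambda tk_x+Dm_x^2$. Here $\lambda$ is a large constant depending only on $g$. Then $h_x\ge D$ on the complement of $|g,g\rangle$. The operator $T'_{xy}=T_{xy}+V''_{xy}$ annihilates $\Omega$. Its column sums are at most $C_g(h_x+h_y)/\lambda$, with $C_g$ depending only on $g$.

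Suppose that after $j$ steps the Hamiltonian is ${\rm const}+h+T'+W+F$, with $W_X\Omega=0$ and $\|F\|_{\kappa_j}\le\varepsilon_j$, where $\kappa_j=2+2^{-j}$.

For a configuration $\zeta$, let $\hat\zeta=\prod|\zeta_x\rangle\langle g,g|$, the product being over the sites where $\zeta$ differs from $\Omega$. Extend the hat linearly to vectors $v_X\perp\Omega$, and put $S_X=\hat v_X-\hat v_X^{\,T}$. Then

$$
[h+T'+W,S]\,\Omega=(h+T'+W)v,
$$

where a product of terms is assigned to the union of their sets. We solve $(h+T'+W)v=-f$ set by set, with $f_X$ the part of $F_X\Omega$ orthogonal to $\Omega$.

Measure vectors in $\ell^1$, with the same exponential weights. Only terms that touch an excited site of $\zeta$ act on $|\zeta\rangle$. The column sum of $W_X$ is at most $C|X|\,\|W_X\|\sum_{x\in X}h_x$. Hence $(T'+W)h^{-1}$ has norm at most $1/2$, provided $\lambda$ is large and $W$ is small with the extra weight $|X|^2$. The Neumann series gives $\|hv\|\le2\|f\|$. This bounds both $S$ and $[h,S]$, since $[h,\hat v]=\widehat{hv}$.

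Each term of $F+[h+T'+W,S]$ is now a constant plus an operator annihilating $\Omega$. We add that operator to $W$. The remainder is of second order. Spend fixed fractions of $\kappa_j-\kappa_{j+1}$ on (S2) and on the powers of $|X|$. The addition to $W$ is then at most $C^{j+1}\varepsilon_j$, and $\varepsilon_{j+1}\le C^{j+1}\varepsilon_j^2$.

As $\varepsilon_0\le C/U$, the iteration converges and $W$ stays of order $1/U$. The product of the conjugations is $\mathcal U$.

*Local estimates.* The same bounds give

$$
\mathcal U^\dagger H_x\mathcal U=H_x+[h^U_x,S^{(0)}]+\sum_{X\ni x}F_{x,X},\qquad \sum_Xe^{2|X|}\|F_{x,X}\|\le C/U .
$$

They give the analogous expansion of $\mathcal U^\dagger O\mathcal U$. A symmetric matrix is bounded by the diagonal matrix of its absolute column sums, so (ii) follows.

Write $F_{x,X}={\rm const}+(\hat f+\hat f^{\,T})+W_{x,X}$ with $W_{x,X}\Omega=0$. For each $x$ the constants add up to $e_M$. The coefficient of each $\hat\zeta$, summed over all $x$, vanishes because $\mathcal U\Omega$ is an eigenvector. In the sum over $x\in A$, these terms therefore survive only through sets meeting both $A$ and its complement. They contribute at most $C|\partial A|/U$.

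The column bound gives

$$
\pm W_{x,X}\le C|X|\,\|W_{x,X}\|\sum_{y\in X}(R_y+\nu_*\eta_y),\qquad \pm V''_{xy}\le C(R_x+R_y)/U .
$$

The terms $V'$ cancel inside $A$. What remains of them on a boundary bond is at least $-CU^{-1/2}(1+R_x+R_y)$. The bracket in $H_x$ is at least $Uk_x^2/8$ on high sites. This proves (i).

A measurement multiplies matrix elements by factors in $[0,1]$. The factor equals one unless the element changes some $\eta_x$ in $A$. The bounds on $W$ and $V''$ thus give (iii). ∎

## C. The local energy of the carriers

*Hard-core repulsion.* Let $\mathcal E_n$ be the infimum of $\sum_i\|\nabla_i\psi\|^2$ in a square of side $r$, over normalized $\psi$ that vanish at coincidences.

Let $\mathcal G$ be the inverse Neumann Laplacian on functions of mean zero. Summing its eigenvalues gives ${\rm Tr}\,\mathcal G=r^2[(2\pi)^{-1}\ln r+O(1)]$. Take $\varphi=\sum_{i<j}\mathcal G(x_i,x_j)$, and let $\bar\psi$ be the mean of $\psi$. Then

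$$
\langle\nabla\varphi,\nabla\psi\rangle=-\frac{n(n-1)}{r^2}\,\bar\psi,\qquad \|\nabla\varphi\|^2=\frac{n(n-1)}{r^4}\,{\rm Tr}\,\mathcal G .
$$

The first identity holds because $\psi$ vanishes at coincidences. In the second, cross terms vanish because $\mathcal G$ has mean zero in each variable. The Schwarz inequality and the Poincaré inequality $\|\bar\psi\|^2\ge1-r^2\|\nabla\psi\|^2/4$ yield

$$
\mathcal E_n\ge\Big[\frac{{\rm Tr}\,\mathcal G}{n(n-1)}+\frac{r^2}4\Big]^{-1}. \tag{S3}
$$

Averaging over subsets of the particles shows that $\mathcal E_n/n$ is nondecreasing.

Choose $u$ with $\rho_*u^2$ of order $\gamma^{1/4}$, so that $u/\xi\to0$. In a $u$-square use (S3) for $s\le10$, where $r^2/4$ is negligible, and monotonicity for larger $s$. Define the convex function $f(s)=s^2$ for $s\le4$ and $f(s)=8s-16$ for $s\ge4$. Jensen's inequality gives, for every union $B$ of $u$-squares,

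$$
K^\circ(B)\ge\Delta|B|\,[f(s_B)-\delta s_B]. \tag{S4}
$$

For $\nu\le3\nu_*/2$ it follows that

$$
\nu_*N(B)\le\tfrac13K(B)+C\Delta|B|,\qquad G(B)\ge\tfrac18[K(B)+R(B)]-C\Delta|B| . \tag{S5}
$$

*Alignment.* Let a rectangle $B$ with longer side $r$ contain $n\ge1$ carriers and no high site. Put $\beta^2=r^2\langle K^\circ(B)\rangle/(tn)$. We claim that

$$
D\sum_{x\in B}\langle m_x^2\rangle\ge\Delta|B|(1-C\beta)-CDn . \tag{S6}
$$

Let $\psi_1$ be the average of $\psi$ over $x_1$. By the Poincaré inequality, $\|\psi-\psi_1\|\le\beta$. When $x_1=x$, the vector $\psi$ is invariant under exchanging the first extra with any core slot at $x$. So this exchange changes $\psi_1$ by at most $2\beta$, in mean square over $x$.

Three such exchanges transpose slot 2 at $x$ with slot 1 at $y$. Let $\sigma_{x,j}=\pm1$ be the color of a slot. The average of $\langle\sigma_{x,1}\sigma_{x,2}\rangle$ over $x$ is then within $C\beta$ of the average of $\langle\sigma_{x,1}\sigma_{y,1}\rangle$ over $x\ne y$. The latter is at least $-1/(|B|-1)$, because $(\sum_x\sigma_{x,1})^2\ge0$. Finally,

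$$
\langle m_x^2\rangle\ge\tfrac g2+\tfrac12g(2g-1)\langle\sigma_{x,1}\sigma_{x,2}\rangle-C\langle\eta_x\rangle ,
$$

which proves (S6).

For $\tau<1/10$, let $r_\tau$ be the largest power of two below $c_1\tau^2\xi$, with $c_1$ a small constant. Call a rectangle *$\tau$-liquid* if all its $r_\tau$-squares satisfy $|s-1|\le\tau$. This property implies $\tau'$-liquid for $\tau'>\tau$.

**Lemma 2.** *Let $|\nu/\nu_*-1|\le\delta$. Every union $B$ of $u$-squares satisfies $G^\circ(B)\ge-\delta\nu_*N(B)+R(B)/\gamma$. If $B$ is a rectangle of $r_\tau$-squares with sides at most a fixed multiple of $\xi$, then*

$$
G^\circ(B)\ge\big(c'\,\mathbb 1[B\text{ is not }\tau\text{-liquid}]-\delta\big)\nu_*N(B)+R(B)/\gamma .
$$

*Proof.* The positions of high sites and $N(B)$ commute with $G^\circ(B)$, so we fix them. If there is a high site, the claim holds for large $U$. It is trivial if $N(B)=0$.

First let $B$ be a rectangle with longer side $r\le2r_\tau$. In a state with $\langle K^\circ\rangle\ge3\nu_*N$ we have $\langle G^\circ-R/\gamma\rangle\ge\nu_*N$. Otherwise $\beta\le2r/\xi$, and (S4) and (S6) give

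$$
\langle G^\circ-R/\gamma\rangle\ge\Delta|B|\,\big[f(s)-2s+1-Cr/\xi-\delta(1+s)\big].
$$

The function $f(s)-2s+1$ is nonnegative. It is at least $c\tau^2(1+s)$ when $|s-1|>\tau$.

Taking $r=u$ proves the first claim; for $s<1/2$ the right side is positive. We also find that an $r_\tau$-square, or a domino of two such squares, with $|s-1|>\tau$ costs at least $c\tau^2\nu_*$ per carrier. Call such a square or domino *off*.

For a larger rectangle, average over its tiling by squares and its four tilings by dominoes. Treat leftover pieces, and pieces that are not off, by the first claim. If all squares are off, we are done.

Otherwise a non-liquid rectangle has an off square adjacent to a square that is not off. Either the off square has $s\ge1/4$, or the domino they form is off. In both cases at least $\rho_*r_\tau^2/4$ carriers pay. The squares that are not off contain at most $2\rho_*|B|$ carriers, which is a bounded multiple of this number. ∎

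*A trial liquid.* Give a set $X$ of carriers the amplitude $\rho_*^{|X|/2}\prod_{\{x,y\}\subset X}\phi(x-y)$, with all sites low. Put every color in the equal superposition. Take

$$
\phi(x)=\min\Big\{1,\frac{\ln(1+|x|)}{\ln(1+b)}\Big\},\qquad b=(\gamma\rho_*)^{-1/2}.
$$

Then $\sum|\nabla\phi|^2=(1+o(1))/\gamma$.

Because $0\le\phi\le1$, the $j$-point densities are at most $\rho_*^j$. The density is at least $\rho_*(1-C\rho_*b^2)$. With $P(x)=\prod_{y\in X}\phi(x-y)$, we have $\langle K_{xy}\rangle=t\rho_*\,\mathbb E[P(x)-P(y)]^2$. Bounding the difference of products by the sum of differences gives

$$
\langle K_x\rangle\le t\rho_*^2(1+C\rho_*b^2)\sum|\nabla\phi|^2\le(1+\delta)\Delta .
$$

Also $\langle V_x\rangle=0$ and $D\langle m_x^2\rangle\le(1+\delta)\Delta$. The trial state therefore has density $(1+o(1))\rho_*$, and its energy at $\nu=0$ is at most $(1+\delta)\nu_*$ per carrier.

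## D. The gluing of two liquids

Define the *mismatch* $M(A)=\sum_{B\subset A}|B|\,|s_B-1|$, summed over $r_\tau$-squares. Note that $N(A)\le\rho_*[|A|+M(A)]$ for unions of such squares.

Fix lengths $r_\tau\le w\le\xi$ and $w_1\ge30\xi$. Let $I$ be a union of $w$-squares, and let $Z(y)$ be the set of sites within distance $y$ of its boundary. Let $Z_1$ and $Z_2$ be $Z(3w_1)$ and $Z(20w)$, enlarged to unions of $w$-squares.

**Lemma 3.** *For any two states $\omega,\omega'$ there is a state with energy at most*

$$
\langle H(I^c)\rangle_\omega+\langle H(I)\rangle_{\omega'}+{\rm cost}(\omega)+{\rm cost}(\omega'),
$$

*where*

$$
\begin{aligned}
{\rm cost}={}&C\Big\langle K(Z_2)+\Delta|Z_2|+\Delta\frac{\xi^2}{w_1^2}|Z_1|+\tau\big[\Delta|Z_1|+K(Z_1)\big]+\Delta\frac{\xi^2}{w^2}M(Z_1)\Big\rangle\\
&+CJ\sum_{\langle xy\rangle\text{ touching }Z_1}\big(z_{xy}^{1/2}+z_{xy}\big)
\end{aligned} \tag{S7}
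$$

*and $z_{xy}=\langle(1+n_x+n_y)(q_x+q_y)\rangle$.*

*Proof.* Let $p$ be the distribution of a state in the occupation basis. All off-diagonal elements of $H$ are nonpositive. By the Schwarz inequality, replacing the state by $\sqrt p$ raises no term of $H$. We now change $p$ by random maps and always evaluate the energy in $\sqrt p$.

Let $P(\zeta,\zeta')$ be such a map, and let $\pi$ be an involution of the configurations. The Schwarz inequality gives

$$
\sum_\zeta\sqrt{(Pp)(\zeta)\,(Pp)(\pi\zeta)}\ \ge\ \sum_\zeta\sqrt{p(\zeta)\,p(\pi\zeta)}\;\mathfrak a(\zeta), \tag{S8}
$$

where $\mathfrak a(\zeta)=\sum_{\zeta'}\sqrt{P(\zeta,\zeta')P(\pi\zeta,\pi\zeta')}$. In the same way, random maps contract the distance $d(p,p')=\|\sqrt p-\sqrt{p'}\|$, whose square is jointly convex. A map that neither reads nor alters the sites of a term of $H$ does not raise that term.

Steps 1–3 are applied to both states.

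*Step 1: high sites.* Replace each high site in $Z_1$ by $|g,g\rangle$. No on-site term and no $K_{xy}$ increases. On a bond touching $Z_1$, the old $\langle V_{xy}\rangle$ is at least $-CJ(z_{xy}^{1/2}+z_{xy})$, and the new one is nonpositive.

*Step 2: colors.* Flip the color of each boson at $x$ independently with probability $\sin^2\alpha_x$. Here $\alpha=\pi/4$ on $Z(w_1)$, and it falls linearly to zero outside $Z(2w_1)$.

For a hop, $\mathfrak a=\cos(\alpha_x-\alpha_y)$. Thus $K$ increases by at most $CtN(Z_1)/w_1^2$, and it does not increase where $\alpha$ is constant.

The mean of $m_x^2-n_x/4$ is multiplied by $\cos^22\alpha_x$. This factor varies by at most $C\tau$ over an $r_\tau$-square $B$. Apply (S6) in each sector with $s_B\ge1/2$, where $\Delta|B|\beta\le C\tau[\Delta|B|+K^\circ(B)]$. For $s_B<1/2$ use $\Delta|B|\le2\Delta M(B)$. The total increase of $D\sum m_x^2$ is at most

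$$
C\big\langle\tau[\Delta|Z_1|+K(Z_1)]+\Delta M(Z_1)\big\rangle .
$$

The colors in $Z(w_1)$ are now independent and fair, and we keep them so. In this region

$$
\langle K_{xy}\rangle=t\big[\mathcal D_{xy}(p)+2\langle\eta_x\eta_y\rangle\big],\qquad \mathcal D_{xy}(p)=\tfrac12d(p,p\pi_{xy})^2,
$$

where $\pi_{xy}$ exchanges $\eta_x$ and $\eta_y$.

*Step 3: resampling.* With probability $\sin^2\theta_x$, replace $\eta_x$ by an independent Bernoulli variable of mean $\rho_*$. Here $\theta=\pi/2$ on $Z(2w)$, and it falls linearly to zero outside $Z(3w)$. Call the result $\tilde p$.

If $\theta_x=\theta_y$, the map commutes with $\pi_{xy}$. Otherwise we change the two angles one at a time, using

$$
\Big|\partial_\theta\sqrt{A\cos^2\theta+B\sin^2\theta}\,\Big|\le\sqrt2\,\big|\sqrt A-\sqrt B\big| \qquad (A,B\ge0).
$$

The triangle inequality then gives

$$
\mathcal D_{xy}(\tilde p)\le2\mathcal D_{xy}(p)+Cw^{-2}(i_x+i_y).
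$$

To define $i_x$, choose a $w$-square $B_x$ that touches the boundary of $I$ and lies within distance $Cw$ of $x$. This square is completely resampled. Let $\bar p$ be the marginal of $p$ outside $B_x$. Then $i_x$ is the squared distance between $\bar p$ and $\bar p$ with site $x$ resampled.

Compare both of these with the marginal of the average of $p\pi_{xz}$ over $z\in B_x$. In that average, $\eta_x$ is replaced by a Bernoulli variable of mean $N(B_x)/w^2$. Hence

$$
i_x\le\frac{C}{w^2}\sum_{z\in B_x}d(p,p\pi_{xz})^2+\frac{C\rho_*}{w^2}\langle M(B_x)\rangle .
$$

Write $\pi_{xz}$ as a product of at most $Cw$ neighboring exchanges along an L-shaped path. Each bond is used by at most $Cw^3$ pairs $(x,z)$. It follows that

$$
t\sum_{Z(9w)}\mathcal D_{xy}(\tilde p)\le C\big\langle K(Z_2)+\Delta(\xi/w)^2M(Z_2)\big\rangle .
$$

*Step 4: splicing.* Take the product of the first distribution restricted to $I^c$ and the second restricted to $I$. Bonds across the boundary have $\mathcal D_{xy}=0$, since both ends are independent Bernoulli variables with the same mean. No other $\mathcal D_{xy}$, and no term of $H$ away from the boundary, increases.

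*Step 5: close pairs.* The term $2t\langle\eta_x\eta_y\rangle$ is still of order $t\rho_*^2=\gamma\Delta$, which is too large. Let $r_j$ be the $\ell^1$ distance from carrier $j$ to the nearest other carrier. Put $\vartheta(r)=\frac\pi2(1-\ln r/\ln w)_+$. Delete the carriers independently with probabilities $\sin^2[\chi(x_j)\vartheta(r_j)]$. Here $\chi=1$ on $Z(4w)$, and it falls linearly to zero outside $Z(5w)$.

Adjacent pairs disappear where $\chi=1$. The other bonds were not resampled. Their doubly occupied configurations therefore contribute at most $C\langle K_{xy}\rangle$ of the original state.

For a hop, $1-\mathfrak a$ is at most half the sum of the squared changes of the deletion angles. Use (S8) and $\sqrt{AB}\le\frac32\min(A,B)+\frac12(\sqrt A-\sqrt B)^2$. For the spliced distribution $p$ this gives

$$
\mathcal D_{xy}(Pp)\le2\mathcal D_{xy}(p)+2\sum_\zeta\min\{p(\zeta),p(\pi_{xy}\zeta)\}\,[1-\mathfrak a(\zeta)].
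$$

Charge the change of angle $j$ to the configuration in which $r_j$ is smaller. In that configuration, the moving carrier is either $j$ or its unique nearest neighbor. So each carrier is charged for at most eight bonds.

The change of angle is at most $C/(r_j\ln w)$, and it vanishes if $r_j>w$. This includes the variation of $\chi$, because $\vartheta(r)\le Cw/(r\ln w)$. The additional cost is therefore at most

$$
Ct\gamma^{-2}\,\mathbb E\sum_{j:\ x_j\in Z(6w),\ r_j\le w}r_j^{-2}. \tag{S9}
$$

Pairs that contain a resampled carrier contribute at most $C\rho_*\gamma\,[\langle N(Z_2)\rangle+\rho_*|Z_2|]$ to the expected sum, by independence. Here and below the expectations of the two states are added.

Every other pair comes from a single original state. By (S3) and monotonicity, a square of side $4r$ satisfies $K^\circ\ge ctN\,\mathbb 1[N\ge2]/(r^2\ln4r)$. Using four shifted grids, the mean number of carriers with $r_j\le r$ is at most $Cr^2\ln(4r)\langle K(Z_2)\rangle/t$. Summing over dyadic $r\le w$ gives a contribution of at most $C\gamma^2\langle K(Z_2)\rangle/t$.

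Thus (S9) is at most $C\langle K(Z_2)+\nu_*N(Z_2)+\Delta|Z_2|\rangle$.

Steps 3–5 raise no term outside $Z(8w)$. Inside it, the new on-site terms are at most $C\Delta$, and the terms they replace are at least $-\nu\eta_x$. Adding the five steps gives (S7). ∎

## E. The removal of a Mott domain

From now on $|\nu/\nu_*-1|\le\delta$. Observables refer to the dressed state $\mathcal U^\dagger\Psi$, except when we apply Lemma 3.

Fix a grid of squares with side between $r_\tau$ and a fixed multiple of $\xi$. Let $N_\tau$ count the carriers in squares that are not $\tau$-liquid. Lemmas 1 and 2 give

$$
\mathcal U^\dagger H\mathcal U-E_M\ge\nu_*(c'N_\tau-\delta N)+R/(2\gamma). \tag{S10}
$$

If $\langle H\rangle\le E_M$, then (S5), (S10) and Lemma 1(i) imply

$$
\langle K\rangle\le C\Delta|\Lambda|,\qquad \langle N\rangle\le C\rho_*|\Lambda|,\qquad \langle R\rangle\le\gamma\delta\nu_*\langle N\rangle,\qquad \langle N_\tau\rangle\le\delta\langle N\rangle . \tag{S11}
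$$

A *reference state* is a translation-invariant, possibly mixed, state with $\langle H\rangle\le E_M$ and $\langle\mathcal N\rangle\ge(1-\tau)\rho_*|\Lambda|$. By (S11), its $r_\tau$-squares have $\langle(s-1)_+\rangle\le\tau+\delta$. Together with the bound on its density, this gives $\langle M(A)\rangle\le4\tau|A|$.

*Labels.* Choose $\ell\in[\xi,2\xi)$ and $L\gg w_1$. We call $\ell$-squares *cells*, two adjacent cells a *pair*, and $L$-squares *boxes*.

In a cell put $v=\sum\chi_x\eta_x/(\rho_*\sum\chi_x)$, where $\chi$ is now a tent function vanishing at the edge of the cell. We measure the cell with the operators $\cos\theta(v)$ and $\sin\theta(v)$, whose outcomes we call *empty* and *full*. The angle is $0$ for $v\le1/3$, is $\pi/2$ for $v\ge2/3$, and is linear in between.

A hop changes $\theta$ by at most $C/(\rho_*\ell^3)$. The measurement therefore raises the mean of $K$ by at most $C\nu_*\langle N(\text{cell})\rangle/\gamma^2$.

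A full cell contains at least $c\rho_*\ell^2$ carriers. For a small absolute constant $\tau_0$, an empty cell is not $\tau_0$-liquid. We take $\tau\le\tau_0$. An *interface* is a pair with one empty and one full cell. It is not $\tau_0$-liquid and contains at least $c\rho_*\ell^2$ carriers.

A row or column of cells in a box is *full* if all its cells are full. A box is *good* if at least 99% of its rows and 99% of its columns are full.

For a box $Q$ define

$$
\Phi_Q=c_\tau\nu_*\sum_{\text{pairs }P\subset Q}N(P)\,\mathbb 1[P\text{ is not }\tau\text{-liquid}],\qquad Y_Q=\Phi_Q+\frac\ell L\,[K(Q)+R(Q)],
$$

where $c_\tau$ is the constant of Lemma 2 for pairs. Apply Lemma 2 to the four tilings by pairs. Combine the result with (S5), giving the latter the weight $\ell/L$:

$$
G(Q)\ge\tfrac18Y_Q-C\Delta\ell L-\delta\nu_*N(Q). \tag{S12}
$$

*Exploration.* Fix a large constant $Y_0$ depending only on $g$. We build a random set $\mathcal C$ of boxes.

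1. Choose a *seed* box uniformly at random and measure its cells. If it is good, stop with $\mathcal C=\emptyset$. Otherwise put it in $\mathcal C$.
2. While an unmeasured box belongs to $\mathcal C$ or touches it, even at a corner, measure that box. Add it to $\mathcal C$ if it is not good.
3. If any box outside $\mathcal C$ has $\langle Y_Q\rangle>Y_0\Delta\ell L$ in the current state, add it, call it *flagged*, and return to step 2. Otherwise stop.

The boxes outside $\mathcal C$ that touch it form the *collar*. They are all good. Let $n_f$ and $n_c$ be the numbers of flagged and collar boxes. Let $N_b$ be the sum of $N(P)$ over pairs $P$ that meet $\mathcal C$ and are not $\tau_0$-liquid. The symbol $\mathbb E$ averages over the seed, the outcomes and the final state.

**Lemma 4.** *The ratios $w/\ell$ and $w_1/\ell$, then any sufficiently small $\tau$, and then $L/\ell$ can be chosen so that the following holds. Suppose a reference state exists, and let $E_0$ be the lowest eigenvalue of $H$. Then every state satisfies*

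$$
\mathbb E\Big[c\nu_*N_b+c\Delta\ell L(n_f+n_c)+\frac{R(\mathcal C)}{4\gamma}\Big]\le\langle H\rangle-E_0+\delta\frac{L^2}{|\Lambda|}\Big\langle\nu_*N+\frac R\gamma\Big\rangle . \tag{S13}
$$

*Proof. Counting.* A box that is not good either has only empty cells or contains an interface. Its carriers in $\tau_0$-liquid pairs number at most $2\rho_*L^2$. Hence

$$
N(\text{unflagged boxes of }\mathcal C)\le C(L/\ell)^2N_b . \tag{S14}
$$

Suppose a box $Q$ that is not good has a good box on its left. Then at least $L/(100\ell)$ interfaces meet $Q$:

- If $Q$ has no full row, each full row of its neighbor runs into an interface.
- If $Q$ has a full row, each column that is not full contains an interface.
- If in addition 99% of its columns are full, then more than 1% of its rows are not full, and each of them contains an interface.

The other three sides are alike. Every collar box touches a flagged box, or a box of $\mathcal C$ that is not good and shares a side with a good box. Therefore

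$$
\Delta\ell L\,n_c\le C(\Delta\ell L\,n_f+\nu_*N_b). \tag{S15}
$$

Later measurements preserve the mean of diagonal observables. They preserve at least half the mean of $K_{xy}$, since they multiply its off-diagonal part by factors in $[0,1]$ and $K_{xy}$ is at most twice its diagonal part. So

$$
\mathbb E\sum_{Q\text{ flagged}}Y_Q\ge\tfrac12Y_0\,\Delta\ell L\,\mathbb E\,n_f . \tag{S16}
$$

*The seam.* Fix an outcome with $\mathcal C\neq\emptyset$. Enlarge each $Q\in\mathcal C$ on all sides by a multiple of $w$ in $[L/4,3L/4]$. Let $I$ be the union of the enlarged squares. The zone $Z_1$ then lies in the collar.

We choose each enlargement so that every side of the square satisfies three conditions in each collar box $Q'$ that it crosses:

- It runs along a full row or column.
- The band of half-width $5w_1$ around it carries at most a fraction $Cw_1/L$ of $\langle\Phi_{Q'}\rangle$ and of $\langle K(Q')\rangle$.
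- The band of half-width $30w$ carries at most a fraction $Cw/L$ of $\langle K(Q')\rangle$.

There are at most twelve crossings. The first condition excludes at most 2% of the choices per crossing. By Markov's inequality the other two exclude an arbitrarily small fraction if $C$ is large. A choice therefore exists.

Collar boxes have $\langle Y_{Q'}\rangle\le Y_0\Delta\ell L$. A wide band thus has $\langle\Phi\rangle\le C\Delta\ell w_1$, and it contains at most $C'$ interfaces. In this paragraph $C'$ does not depend on $L$. Every empty cell of the band is separated from the full row by an interface in its column, and likewise for vertical bands. So the band also has at most $C'$ empty cells. A cell in a $\tau$-liquid pair has $M\le\tau\ell^2$. Any other cell has $M\le\ell^2+N/\rho_*$, and the sum of these terms is controlled by $\Phi$ and the number of empty cells.

Per collar box we obtain

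$$
\langle M(Z_1)\rangle\le C\tau w_1L+C'\ell^2,\qquad \langle K(Z_1)\rangle\le C\Delta w_1L,\qquad \langle K(Z_2)\rangle\le C\Delta wL,
$$

and $z_{xy}\le\varepsilon$. The reference state obeys the same bounds. By Lemma 1(ii) they hold for the undressed observables as well. Here we use that, after step 3, *every* box outside $\mathcal C$ has $\langle R+\nu_*N\rangle\le C\Delta L^2$.

The cost (S7) is consequently at most

$$
C\Delta\ell L\,n_c\Big[\frac w\ell+\frac\ell{w_1}+\frac{\ell^2}{w^2}\Big(\tau\frac{w_1}\ell+C'\frac\ell L\Big)+\varepsilon\Big].
$$

Choosing the parameters in the stated order makes this at most $\kappa\Delta\ell L\,n_c$, for any prescribed $\kappa>0$.

*The gain.* Use Lemma 3 to paste the reference state into $I$. If $I=\Lambda$, simply replace the state. The reference has $\langle H(I)\rangle\le e_M|I|$ by translation invariance, and the new state has energy at least $E_0$. Lemma 1(i) then gives, in the final state of the outcome,

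$$
\langle G(I)\rangle\le\langle H\rangle-E_0+\kappa\Delta\ell L\,n_c+\varepsilon\langle\mathcal R(I)\rangle+\varepsilon|\partial I| . \tag{S17}
$$

We bound $G(I)$ from below in two ways. One uses Lemma 2 on the pairs meeting $\mathcal C$. The other uses (S12) on the flagged boxes. In both, the rest of $I$ is tiled by $u$-squares. Their average is

$$
G(I)\ge c\nu_*N_b+\frac{R(I)}{2\gamma}+\sum_{Q\text{ flagged}}\Big(\frac{Y_Q}{16}-C\Delta\ell L\Big)-\delta\nu_*N(I). \tag{S18}
$$

Now average (S17) over the outcomes. When $\mathcal C=\emptyset$, use $\langle H\rangle\ge E_0$ instead.

Measuring a box $Q$ raises the mean energy by at most $\langle\delta\nu_*N(Q)+\varepsilon\mathcal R(Q)\rangle$. This observable is diagonal, so it may be evaluated in the final state. The cost of the seed, averaged over its position, is the last term of (S13). All other measured boxes lie in $\mathcal C$ or the collar.

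The remaining errors, including those in (S17) and (S18), are bounded in mean by

$$
\delta\nu_*N(\mathcal C)+\varepsilon R(\mathcal C)+\delta\Delta\ell L\,n_c .
$$

By (S14) and (S5), the first term is at most $\delta[\nu_*N_b+\sum_{\rm flagged}(Y_Q+\Delta\ell L)]$. For large $Y_0$ and small $\kappa$, the bounds (S15), (S16) and (S18) absorb all these errors and the cost of the seam. This proves (S13). ∎

## F. The density jump and the droplet

*Proof of Theorem 1.* We may assume that $\tau$ is as small as Lemma 4 requires.

In a sector with $\mathcal N\le0$ we have $N\le R/U$. Lemma 1(i) then gives $\mathcal U^\dagger H\mathcal U-E_M\ge R/16$ for $0\le\nu\le t$. The only state in these sectors with energy at most $E_M$ is therefore $\mathcal U\Omega$.

Define

$$
\nu_\Lambda=\min\Big\{\frac{\langle H_{\nu=0}\rangle-E_M}{\langle\mathcal N\rangle}\ :\ \langle\mathcal N\rangle\ge(1-\tau)\rho_*|\Lambda|\Big\},
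$$

where the minimum is over mixed states. It is attained, because the sectors are finite dimensional and the energy grows quadratically with $\mathcal N$. The trial liquid gives $\nu_\Lambda\le(1+\delta)\nu_*$. The bound (S10) at $\nu=\nu_*$ gives $\nu_\Lambda\ge(1-\delta)\nu_*$.

Set $\nu=\nu_\Lambda$. The translation average of a minimizer is a reference state, so Lemma 4 applies.

Take a ground state with definite $\mathcal N>0$. By (S11), the right side of (S13) is at most

$$
\delta\nu_*\mathcal NL^2/|\Lambda|\le\delta\nu_*\min(\mathcal N,\rho_*L^2).
$$

If the seed is not good, there are two cases. Either $n_f+n_c\ge1$, or $\mathcal C=\Lambda$ and no box is flagged. In the second case (S14) gives $\mathcal N\le C'N_b+R/U$. In both cases the bracket in (S13) is at least $c'\nu_*\min(\mathcal N,\rho_*L^2)$. Hence the seed is good with probability at least $1-\delta$.

A good box contains at least $c\rho_*L^2$ carriers. Apply (S11) to the grid of boxes, with tolerance $\tau/2$. The seed is then $(\tau/2)$-liquid with probability at least $1-\delta$, and the other boxes hold a fraction at most $\delta$ of the carriers. Thus

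$$
|\mathcal N/(\rho_*|\Lambda|)-1|\le\tau .
$$

This ground state is admissible in the definition of $\nu_\Lambda$, so its energy is at least $E_M$. Together with the bound for $\mathcal N\le0$, this shows that $E_0=E_M$.

The reference state is therefore a mixture of ground states, and one of them has $\mathcal N>0$. This proves statement 2. Statements 1 and 3 follow from $H_\nu=H_{\nu_\Lambda}+(\nu_\Lambda-\nu)\mathcal N$. ∎

*Proof of Theorem 2.* Energy and doping are conserved. It suffices to prove the claims for every state that satisfies (3). Constants may now depend on all model parameters and on $a$ and $\epsilon$, but not on $n$ or $\Lambda$.

Statement 2 follows from (S10) and $|N-n|\le R/U$.

Since $E_0=E_M$, the right side of (S13) is at most $C\sqrt n$. With probability at least $1-\epsilon/2$ we therefore have

$$
N_b+n_f+n_c\le A\sqrt n
$$

for a suitable constant $A$. By (S14), the set $\mathcal C$ then contains at most $C\sqrt n$ carriers.

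The probability of a carrier within distance $3AL\sqrt n$ of the seed is at most $Cn^2/|\Lambda|\le C/n$. Suppose there is none. Then the seed is not good, so it belongs to $\mathcal C$.

Split the collar into components, counting contact at a corner as a connection. Cover a component of $j$ boxes by a square of side $jL$. The sides of these squares add up to at most $AL\sqrt n$. The seed lies outside all of them, because every collar box contains a carrier.

Any two boxes outside the squares are joined by a path that avoids the collar, since one can go around each component along its outer boundary. Such a path cannot leave $\mathcal C$. Hence everything outside the squares belongs to $\mathcal C$.

The squares of side at most $b\sqrt n$ have total area at most $bALn$. Choose $b=\epsilon/(2AL)$, so that they hold at most $\epsilon n/2$ carriers. There are at most $AL/b$ larger squares, each of side at most $AL\sqrt n$. Averaged over outcomes, the measurements leave the distribution of the carriers unchanged. This proves statement 1.

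It remains to construct states obeying (3). Take the translation average of a liquid ground state at $\nu_\Lambda$, and restrict it to a square of side $m$. Form its product with the MI restricted to the complement.

Both states have $\langle H_x\rangle=e_M$ and bounded $\langle n_x^2\rangle$. Only the boundary bonds change, so $\langle H\rangle-E_M\le Cm$. The MI has zero total doping, so its doping outside the square is minus its doping inside. It follows that $\langle\mathcal N\rangle\ge cm^2$ and $\langle\mathcal N^2\rangle\le Cm^4$.

By the Paley-Zygmund and Chebyshev inequalities, the sectors with $cm^2/2\le\mathcal N\le Cm^2$ carry a weight bounded away from zero. Since $H\ge E_M$ in every sector, one of them contains a state with $\langle H\rangle-E_M\le Cm\le a\sqrt{\mathcal N}$, for a fixed $a$. The side $m$ is arbitrary. ∎
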